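# Toric gravitational instantons with four fixed points: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Dahl and Nilsson classified the simply connected toric gravitational instantons with four fixed points. We give a much shorter proof from the same starting point, the soliton formula for the metric. Smoothness makes an orthogonal involution built from the soliton data congruent, by a triangular matrix, to the bordered intersection form. Uniqueness then follows from the concavity of the logarithm, for ALF and AF ends at once and for any number of fixed points. The same congruence bounds the self-intersection numbers. Existence is checked by hand.

## 1. The theorem and what is new

A *gravitational instanton* is a complete, non-compact, oriented Ricci-flat 4-manifold $(M,g)$ with square-integrable curvature. It is *toric* if a 2-torus $\mathbb T$ acts on it effectively by isometries. Below, *instanton* means a simply connected toric gravitational instanton with a finite number $n\ge1$ of fixed points. Rod vectors $v_j$, chains, twists and soliton data are recalled in §2.

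**Theorem 1** ([ADN, Theorems 1 and 2.7]). *Up to scale and the choice of orientations of $M$ and $\mathbb T$, the instantons with four fixed points are exactly the following.*

**(a)** *The multi-Eguchi–Hanson metrics with four collinear centres. They are hyperkähler and ALE, with chain $(2,2,2)$.*

**(b)** *The multi-Taub–NUT metrics with four collinear centres. They are hyperkähler and ALF, with chain $(2,2,2)$.*

**(c)** *One instanton $g_{\rm ALF}$, with chain $(-1,1,-1)$ and soliton data $r=2$,*
$$w=(0,1,s,1+s),\quad s=\tfrac12\sqrt{10},\qquad a=(1,A,A,1),\quad A=\tfrac19(7+2\sqrt{10}),$$
$$\gamma=\tfrac1{82}\bigl(40\sqrt2+36\sqrt5-19\sqrt{10}-65\bigr).$$
*Its end is ALF$^-$, modelled on the quotient of Taub–NUT by a group $\mathbb Z_3$ that rotates the base $\mathbb R^3$.*

**(d)** *For each $\beta\in(0,1)$, exactly one AF instanton with chain $(-1,0,1)$ and twist $\beta$. Its manifold is $X_3=(S^2\times\mathbb R^2)\#\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Reversing the orientation of $\mathbb T$ gives the chain $(1,0,-1)$ and the twist $1-\beta$.*

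*The metrics in (c) and (d) are Hermitian for neither orientation.*

**Previous work.** The metrics (a) and (b) are due to Gibbons and Hawking [GH]. The metric (c) was found in [G] and independently by Jones [J]. Existence in (d) is due to Li and Sun [LS1], who conjectured uniqueness, and Teo [T] found explicit metrics.

The only proof of the classification that I know is that of [ADN]. It starts from the soliton formula of [G] and from Li and Sun's degree theorem. These are Theorems A and B below, and they are our starting point too. They translate the problem into polynomial equations, but do not say which of these have solutions, or how many.

To answer that, [ADN] use Li and Sun's self-intersection bound [LS2, Lemma A.20] and then pass to conical metrics with arbitrary rod lengths. Adapting Aksteiner [A], they show that the cone errors are the gradient of a strictly convex function. They finish the ALF case by analysing a fold of a plane algebraic curve. They finish the AF case with the uniqueness theorem of [KL] and the existence theorem of [LS1].

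**What is new.** The present proof uses none of the tools in the preceding paragraph. It rests on one matrix identity, $T=LJL^{\mathsf T}$ (Lemma 5). This identity gives an algebraic proof of the self-intersection bound (Proposition 6). It also lets us compare two solutions directly by a trace inequality (Proposition 7), with no deformation between them. The comparison works for every $n$:

**Theorem 2.** *An instanton with an ALF or AF end, other than a Gibbons–Hawking metric, is determined up to scale by its chain and by the number $x_1$ for which the Killing field $v_1-x_1v_0$ is bounded.*

**Borrowed ideas.** The involution $T$, its commutation relation, and the description of rod vectors by minors come from [A]; see [ADN, Appendix B]. Triangular matrices appear there infinitesimally, and [ADN] use a generic member of a pencil as we do in Lemma 5. Lemma 8 and the symmetric ansatz of §6.1 are in [ADN]. Section 6.2 uses Teo's ansatz in Aksteiner's coordinates and streamlines an intermediate value argument outlined in [ADN, §5.5]. Everything we need from [A] and [ADN] is proved here.

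## 2. Conventions and the two quoted theorems

### Rod vectors and ends

The references assume that all stabilisers are connected. This is automatic for simply connected $M$; see the appendix.

Let $\mathfrak t$ be the Lie algebra of $\mathbb T$, with a chosen orientation, and let $\Lambda\subset\mathfrak t$ be the lattice of $2\pi$-periodic elements. The orbit space is a half-plane $\{\rho\ge0\}$ with Weyl coordinates $(\rho,z)$ [G, Prop. 3.8]. The direction of $z$ is fixed by requiring that $d\rho\wedge dz$, followed by the orientation of $\mathfrak t$, orient $M$.

The fixed points cut the boundary into $n+1$ rods. Their stabilisers are generated by primitive vectors $v_0,\dots,v_n\in\Lambda$, the *rod vectors*. Consecutive ones form a basis of $\Lambda$, and we choose signs so that $\det(v_{j-1},v_j)=-1$. Then
$$v_{j-1}+v_{j+1}=\kappa_jv_j\qquad(0<j<n)\tag{1}$$
with integers $\kappa_j$, which form the *chain* $\kappa$. The manifold $M$ is the interior of the linear plumbing of disc bundles over spheres with Euler numbers $\kappa_j$ [OR, N]. Reversing the orientation of $\mathfrak t$ reverses the order of the chain. Reversing that of $M$ reverses both the order and the signs.

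The end is ALE, ALF$^\pm$ or AF, and it is AF exactly when $v_n=\pm v_0$ [G, Theorem 1 and §2]. For an ALF or AF end, the elements of $\mathfrak t$ of bounded length form a line, as they do in the model ends. For an AF end, let $\xi$ be the element of this line with $\det(v_0,\xi)=1$. The *twist* is the number $\beta\in[0,1)$ with
$$\Lambda=\mathbb Zv_0+\mathbb Z(\beta v_0+\xi).$$
Reversing the orientation of $\mathfrak t$ replaces $\beta$ by $-\beta$ modulo $\mathbb Z$.

### Soliton data

*Soliton data* $(\omega,\gamma,r)$ consist of a measure $\omega=\sum_{k=1}^na_k\delta_{w_k}$ with $a_k>0$ and $w_1<\dots<w_n$, a number $\gamma\ge0$, and an integer $r\ge0$. Put
$$\bar r=n-r\ \text{ if }\gamma>0,\qquad \bar r=n-1-r\ \text{ if }\gamma=0.$$
We require $\bar r\ge0$.

For a complex measure $\mu=\sum\mu_k\delta_{w_k}$ with moments $h_i$, let $H_s(\mu)=\det(h_{i+l})_{i,l=0}^{s-1}$, with $H_0=1$ and $H_{-1}=0$. Let $H^\gamma_{r+1}(\mu)$ be $H_{r+1}(\mu)$ with $\gamma$ added to $h_{2r-1}$. The Cauchy–Binet formula gives Heine's formula
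$$H_s(\mu)=\sum_{k_1<\dots<k_s}\ \prod_i\mu_{k_i}\prod_{i<l}(w_{k_i}-w_{k_l})^2.\tag{2}$$
For $\mu=\omega$ we denote its terms by $P_{k_1\dots k_s}$.

Let $\omega_j$ be $\omega$ with the signs of its first $j$ weights reversed, and put
$$V_j=(D_j,E_j)=\bigl(H_r(\omega_j),\,H^\gamma_{r+1}(\omega_j)\bigr),\qquad x_j=D_j/D_0\qquad(0\le j\le n).$$
One has $\det(V_{j-1},V_j)<0$ [G, Prop. 5.8]. We call the data *regular with chain $\kappa\in\mathbb Z^{n-1}$* if the $V_j$ satisfy (1).

Put $R_k=\sqrt{\rho^2+(z-w_k)^2}$ and $\varpi_k=(w_k-z-i\rho)/R_k$. Let $\varpi\omega$, $R\omega$, $\omega/R$ be the measures with weights $\varpi_ka_k$, $R_ka_k$, $a_k/R_k$. The *soliton metric* with constant $\mathfrak c>0$ is
$$g=\frac{|\mathcal Y\,d\psi^0-\mathcal X\,d\psi^1|^2}{F}+\mathfrak c\,F\,(d\rho^2+dz^2),\tag{3}$$
where
$$\mathcal X=H_r(\varpi\omega),\qquad \mathcal Y=H_{r+1}^\gamma(\varpi\omega)-i\gamma\rho\,\mathcal X,$$
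$$F=\bigl(H_r(R\omega)+\gamma H_{r-1}(R\omega)\bigr)\bigl(H_{r+1}(\omega/R)+\gamma H_r(\omega/R)\bigr).$$

**Theorem A** ([G, Theorem 10.1, Remark 10.3, Props. 7.5 and 11.4]).

(i) *Every instanton has the form (3) for some soliton data and some $\mathfrak c$, in the Weyl coordinates and dual angles of some basis $(\partial_0,\partial_1)$ of $\mathfrak t$. The fixed points lie over the $w_k$, and the rod vectors have components $\pm\sqrt{\mathfrak c}\,V_j$. The end is ALE exactly when $\gamma=0$.*

(ii) *Conversely, regular data with chain $\kappa$, $\gamma>0$ and $1\le r\le n-1$ define by (3) an instanton with rod vectors $\sqrt{\mathfrak c}\,V_j$ and chain $\kappa$. Its end is ALF$^-$, AF or ALF$^+$ according as $H_{r+1}(\omega)-\gamma^2H_{r-1}(\omega)$ is positive, zero or negative.*

The basis in (i) can be taken positively oriented. Indeed, changing the signs of $\partial_1$, $z$ and the $w_k$ replaces $(\mathcal X,\mathcal Y)$ by $(-1)^r(\overline{\mathcal X},-\overline{\mathcal Y})$ and preserves (3). We may therefore take $v_j=\sqrt{\mathfrak c}\,V_j$, so the data of an instanton are regular with its chain.

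**Theorem B** ([LS1, Theorem 7.4 and §7.1], with [G, Lemma 3.11]). *The numbers $r,\bar r$ of an instanton are, in some order, its Li–Sun degrees for the two orientations. If one of them is $0$, then $g$ is a Gibbons–Hawking metric with collinear centres, that is, multi-Eguchi–Hanson or multi-Taub–NUT. If both are at least $2$, then $g$ is Hermitian for neither orientation.*

If $r\bar r=0$, one of the sequences $D_j$, $E_j$ equals $H_0=1$ or $H_n(\omega_j)=(-1)^jH_n(\omega)$. In that case (1) gives $\kappa=\pm(2,\dots,2)$, and the end is not AF.

Call two sets of data with the same $r\ge1$ *equivalent* if they are related by
$$w_k\mapsto\lambda w_k+z_0,\qquad a_k\mapsto\nu a_k,\qquad\gamma\mapsto\nu\lambda^{2r-1}\gamma\qquad(\lambda,\nu>0).$$

**Lemma 3.** (a) *Equivalence preserves regularity and the chain. Instantons with equivalent data agree up to scale.*

(b) *If $\gamma>0$, then $v_j-x_jv_0$ has bounded length. If the end is AF, then $\beta\equiv-x_1\pmod{\mathbb Z}$.*

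*Proof.* (a) In the $2\pi$-periodic angles $\phi^0,\phi^1$ dual to $v_0,v_1$,
$$g/\mathfrak c=F^{-1}\bigl|\det\bigl(V_0\,d\phi^0+V_1\,d\phi^1,\ (\mathcal X,\mathcal Y)\bigr)\bigr|^2+F\,(d\rho^2+dz^2).$$
Move $(\rho,z)$ to $(\lambda\rho,\lambda z+z_0)$ along with the data. A translation preserves every $H_s$ and adds $-2r\gamma z_0H_r$ to $H^\gamma_{r+1}$. It thus applies the same shear to all $V_j$ and to $(\mathcal X,\mathcal Y)$, and leaves the right side unchanged.

A scaling applies $B=\operatorname{diag}(\nu^r\lambda^{r(r-1)},\nu^{r+1}\lambda^{r(r+1)})$ to these vectors and multiplies $F$ by $\lambda^{-1}\det B$. So it multiplies the right side by $\lambda\det B$. The resulting homothety over $\{\rho>0\}$ extends to the metric completions.

(b) By (2) and the Cauchy–Schwarz inequality,
$$|\mathcal X|^2\le H_r(\omega)^2\le H_r(R\omega)H_r(\omega/R)\le F/\gamma .$$
Hence $\partial_1$ is bounded, and $v_j-x_jv_0$ is a multiple of $\partial_1$. For an AF end it follows that $\xi=x_1v_0-v_1$, so $\Lambda=\mathbb Zv_0+\mathbb Z(-x_1v_0+\xi)$. ∎

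## 3. The matrix identity

Fix soliton data with $1\le r\le n-1$. Identify a polynomial $\varphi(w)$ of degree less than $n$ with the vector $(\sqrt{a_k}\,\varphi(w_k))_k\in\mathbb R^n$. The Euclidean inner product becomes that of $L^2(\omega)$. On polynomials of degree less than $n-1$, the matrix $Z=\operatorname{diag}(w_1,\dots,w_n)$ acts as multiplication by $w$.

Let $\varphi_0,\dots,\varphi_{n-1}$ be the orthonormal polynomials, with leading coefficients $\ell_i>0$. Let $W$ be the space of polynomials of degree less than $r$, and $\Pi$ the orthogonal projection onto $W$. Put
$$T=I-2\Pi,\qquad\tau=\gamma\,\ell_{r-1}\ell_r,\qquad y=\varphi_r-\tau\varphi_{r-1}.$$
Then $T$ is symmetric and $T^2=I$. The zeros of $\varphi_i$ lie in $(w_1,w_n)$, so $(-1)^i\varphi_i(w_1)>0$. Hence the first coordinate $y_1$ is non-zero, and we put $u=y/y_1$. Equivalent data have the same vectors $\varphi_i$ and the same $\tau$, hence the same $T$ and $u$.

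We write $\mathbf e_k$ for the standard basis vectors, and $C_{[j]}$ for the leading $j\times j$ block of a matrix $C$, with $\det C_{[0]}=1$.

**Lemma 4.**

(a) *A diagonal matrix that maps $W$ into itself is scalar.*

(b) *Let $\theta=\ell_{r-1}/\ell_r$. For $f\in W$ and $h\perp W$,*
$$\langle Zf,h\rangle=\theta\,\langle f,\varphi_{r-1}\rangle\langle h,\varphi_r\rangle.$$
*If $\gamma>0$, then $T$ commutes with $cZ+uu^{\mathsf T}$ for some $c>0$.*

(c) *$\det T_{[j]}=x_j$. For each $\lambda\in\mathbb R$, the sequence $j\mapsto\det(T+\lambda uu^{\mathsf T})_{[j]}$ is a linear combination of $(D_j)$ and $(E_j)$.*

(d) *$x_n=(-1)^r$, and $|x_j|<1$ for $0<j<n$.*

*Proof.* (a) The diagonal entries are the values $\varphi(w_k)$ of a polynomial $\varphi\in W$, the image of $1$. If $\varphi$ had degree $m\ge1$, the matrix would send $w^{r-m}\in W$ to a polynomial of degree $r$, which is not in $W$.

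(b) Comparing leading coefficients gives $(I-\Pi)Zf=\theta\langle f,\varphi_{r-1}\rangle\varphi_r$, which is the formula. Also $\langle f,y\rangle\langle y,h\rangle=-\tau\langle f,\varphi_{r-1}\rangle\langle h,\varphi_r\rangle$. So the symmetric matrix $\tau Z+\theta yy^{\mathsf T}$ preserves $W$, and therefore commutes with $T$.

(c) By definition, $E_j$ is the determinant, in the basis $1,w,\dots,w^r$, of the bilinear form
$$(f,h)\mapsto\int fh\,d\omega_j+\gamma\cdot(\text{coefficient of }w^{2r-1}\text{ in }fh),$$
and $D_j$ is its leading $r\times r$ minor. Pass to the basis $\varphi_0,\dots,\varphi_r$. This multiplies each of the two by a positive constant independent of $j$.

Let $U$ be the matrix with columns $\varphi_0,\dots,\varphi_r$, and let $U_j$ consist of its first $j$ rows. The form now has the matrix $\Gamma-2U_j^{\mathsf T}U_j$, where
$$\Gamma=I_{r-1}\oplus\begin{pmatrix}1&\tau\\ \tau&*\end{pmatrix}$$
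and the entry $*$ is independent of $j$. By Sylvester's identity $\det(I-BC)=\det(I-CB)$, its leading $r\times r$ minor is $\det(I-2\Pi)_{[j]}$. Comparing with $j=0$ gives $\det T_{[j]}=x_j$.

Now replace $*$ by $1+\tau^2$. This changes the full determinant by a fixed multiple of $D_j$. It also gives $\det\Gamma=1$ and $U\Gamma^{-1}U^{\mathsf T}=\Pi+yy^{\mathsf T}$. By Sylvester's identity again,
$$\det(\Gamma-2U_j^{\mathsf T}U_j)=\det(I-2U_j\Gamma^{-1}U_j^{\mathsf T})=\det(T-2yy^{\mathsf T})_{[j]}.$$
This proves the claim for $\lambda=0$ and for $\lambda=-2y_1^2$. Since $uu^{\mathsf T}$ has rank one, the minors are affine in $\lambda$, and the claim follows for all $\lambda$.

(d) We have $\det T=(-1)^r$. A block $T_{[j]}$ of the orthogonal matrix $T$ is a contraction. So $|x_j|\le1$, with equality only if $T_{[j]}$ is orthogonal. In that case $T$ commutes with the projection onto the first $j$ coordinates, which (a) excludes for $0<j<n$. ∎

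For regular data, border the intersection matrix of the plumbing by $x_1$:
$$J=\begin{pmatrix}x_1&1&&\\1&\kappa_1&\ddots&\\&\ddots&\ddots&1\\&&1&\kappa_{n-1}\end{pmatrix}.$$

**Lemma 5.** *For regular data there is a lower triangular matrix $L$, with diagonal entries $\pm1$, such that*
$$T=LJL^{\mathsf T},\qquad u=L\mathbf e_1.$$

*Proof.* By Lemma 4(c) and regularity, the leading minors $m_j(\lambda)$ of $T+\lambda uu^{\mathsf T}$ satisfy
$$m_0=1,\qquad m_1=x_1+\lambda,\qquad m_{j+1}=\kappa_jm_j-m_{j-1}.$$
The leading minors of $J+\lambda\mathbf e_1\mathbf e_1^{\mathsf T}$ satisfy the same equations, so they are also the $m_j(\lambda)$. The recursion gives $m_{j-1}\,\partial_\lambda m_j-m_j\,\partial_\lambda m_{j-1}=1$, so no $m_j$ vanishes identically.

Fix $\lambda$ with all $m_j(\lambda)\ne0$. Gaussian elimination gives
$$T+\lambda uu^{\mathsf T}=L_1\Delta L_1^{\mathsf T},\qquad J+\lambda\mathbf e_1\mathbf e_1^{\mathsf T}=L_2\Delta L_2^{\mathsf T},$$
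with $L_1,L_2$ unipotent lower triangular and $\Delta$ diagonal with entries $\Delta_j=m_j(\lambda)/m_{j-1}(\lambda)$. For both $\eta=L_1^{-1}u$ and $\eta=L_2^{-1}\mathbf e_1$ we have
$$m_j(\lambda+1)=\det(\Delta+\eta\eta^{\mathsf T})_{[j]}=m_j(\lambda)\Bigl(1+\sum_{k\le j}\eta_k^2/\Delta_k\Bigr).$$
These equations determine every $\eta_k^2$. So $L_1^{-1}u=\Theta L_2^{-1}\mathbf e_1$ for a diagonal matrix $\Theta$ of signs. Take $L=L_1\Theta L_2^{-1}$. ∎

## 4. The bound on the chain, and uniqueness

**Proposition 6.** *Regular data with $r,\bar r\ge1$ have $|\kappa_j|\le1$ for all $j$.*

*Proof.* Put $f=(L^{\mathsf T})^{-1}\mathbf e_{j+1}$ and $h=Tf=LJ\mathbf e_{j+1}$. By triangularity,
$$f_k=0\ \ (k>j+1),\qquad f_{j+1}=\pm1,\qquad h_k=0\ \ (k<j),\qquad h_j=\pm1 .$$
Moreover $\kappa_j=\langle f,h\rangle=\pm f_j\pm h_{j+1}$ and $\langle f,u\rangle=\langle\mathbf e_{j+1},\mathbf e_1\rangle=0$. The latter says that $\langle f,\varphi_r\rangle=\tau\langle f,\varphi_{r-1}\rangle$. By Lemma 4(b),
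$$\langle Zf,f\rangle-\langle Zh,h\rangle=4\langle Z\Pi f,(I-\Pi)f\rangle=4\theta\tau\langle f,\varphi_{r-1}\rangle^2\ge0.$$
Since $|f|=|h|$, we may replace $Z$ on the left by $Z-\bar wI$, where $\bar w=\frac12(w_j+w_{j+1})$. This gives
$$\tfrac12(w_{j+1}-w_j)\bigl(2-f_j^2-h_{j+1}^2\bigr)\ \ge\ \sum_{k<j}(\bar w-w_k)f_k^2+\sum_{k>j+1}(w_k-\bar w)h_k^2 .$$

Suppose $|\kappa_j|\ge2$. Then $|f_j|+|h_{j+1}|\ge2$, so the inequality forces $|f_j|=|h_{j+1}|=1$, with $f$ and $h$ supported on $\{j,j+1\}$. Thus $|\langle f,h\rangle|\ge|f||h|$, so $Tf=\pm f$. There are two cases.

* If $f\perp W$, then also $f\perp\varphi_r$. So $f$ is orthogonal to the polynomials $1$ and $w$. This is impossible for a vector with exactly two non-zero entries.
* If $f\in W$, then $f$ is a non-zero polynomial of degree less than $r$ with $n-2$ zeros. So $r=n-1$ and $\langle f,\varphi_{r-1}\rangle\ne0$. Now $\langle f,\varphi_r\rangle=0$ gives $\tau=0$. Hence $\gamma=0$ and $\bar r=0$, contrary to assumption. ∎

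**Proposition 7.** *Two sets of regular data, each with $\gamma>0$ and $1\le r\le n-1$, are equivalent if they have the same chain and the same $x_1$.*

*Proof.* Mark the objects of the second set by primes. By symmetry we may assume $|u'|\le|u|$. The two sets have the same $J$. So $K=L'L^{-1}$ is lower triangular with diagonal entries $\pm1$, and
$$T'=KTK^{\mathsf T},\qquad u'=Ku .$$

*Step 1: $K$ is diagonal.* Let $Q=K^{\mathsf T}K$, which is positive definite, and let $S=\log Q$. The equation $T'^2=I$ says that $TQT=Q^{-1}$. Since $T=T^{-1}$, it follows that $TST=-S$. On the other hand, $T$ commutes with $cZ+uu^{\mathsf T}$ by Lemma 4(b). Conjugation by $T$ therefore changes the sign of $(cZ+uu^{\mathsf T})S$, so this matrix has trace zero:
$$c\operatorname{tr}(ZS)+\langle Su,u\rangle=0.\tag{4}$$

We show that both terms are non-positive. Since $\log Q\le Q-I$,
$$\langle Su,u\rangle\le|u'|^2-|u|^2\le0 .$$
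For the first term, let $\Pi_j$ be the orthogonal projection onto $\mathcal H_j=\operatorname{span}(\mathbf e_{j+1},\dots,\mathbf e_n)$. As $\operatorname{tr}S=\log\det Q=0$,
$$\operatorname{tr}(ZS)=\sum_{j=1}^{n-1}(w_{j+1}-w_j)\operatorname{tr}(\Pi_jS).$$
The matrix $K$ preserves $\mathcal H_j$ and has determinant $\pm1$ there. So the compression $Q_j=\Pi_jQ|_{\mathcal H_j}$ has determinant $1$. Let $(b_i)$ be an orthonormal eigenbasis of $Q_j$. The spectral theorem for $Q$ and Jensen's inequality give
$$\operatorname{tr}(\Pi_jS)=\sum_i\langle(\log Q)b_i,b_i\rangle\le\sum_i\log\langle Qb_i,b_i\rangle=\log\det Q_j=0.$$
Equality requires every $b_i$ to be an eigenvector of $Q$, and then $Q$ preserves $\mathcal H_j$.

By (4), equality holds for every $j$. So the symmetric matrix $Q$ is diagonal, and $\det Q=\det Q_j=1$ gives $Q=I$. Thus $K$ is orthogonal and triangular, hence a diagonal matrix of signs.

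*Step 2: recovering the data.* We now have $T=KT'K$ and $u=Ku'$. So $W'=KW$, $r'=r$, and $T$ commutes with $c'Z'+uu^{\mathsf T}$. Hence $T$ commutes with the diagonal matrix $cZ-c'Z'$, which is scalar by Lemma 4(a). After an equivalence we may therefore assume $w'=w$ and $a_1'=a_1$.

Then $W'=GW$ with $G=\operatorname{diag}\bigl(\sqrt{a_k'/a_k}\bigr)$. So $KG$ preserves $W$ and is scalar. This gives $G=I$ and $K=\pm I$. Thus $\omega'=\omega$, and $\varphi_r-\tau'\varphi_{r-1}$ is proportional to $\varphi_r-\tau\varphi_{r-1}$. Hence $\tau'=\tau$ and $\gamma'=\gamma$. ∎

*Proof of Theorem 2.* By Theorems A and B, such an instanton has regular data with $\gamma>0$ and $1\le r\le n-1$. By Lemma 3(b), the number $x_1$ in the statement is that of the data. Apply Proposition 7 and Lemma 3(a). ∎

## 5. Four fixed points: the classification

**Lemma 8.** *Let $\kappa\in\{-1,0,1\}^3$. Suppose $x_0,\dots,x_4$ satisfy the recursion (1), with $x_0=1$, $|x_1|,|x_2|,|x_3|<1$ and $x_4=\pm1$. Then $x_4=1$, and for some $\epsilon=\pm1$ either*

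* *$\kappa=(\epsilon,-\epsilon,\epsilon)$ and $x_1=\epsilon/3$, or*
* *$\kappa=(\epsilon,0,-\epsilon)$ and $0<\epsilon x_1<1$.*

*Proof.* The number $\alpha=\kappa_1x_1=1+x_2$ lies in $(0,1)$. So $x_4=\kappa_3x_3+1-\alpha>-1$, whence $x_4=1$ and $\kappa_3x_3=\alpha$. Thus $\kappa_1,\kappa_3\in\{\pm1\}$, and the middle relation reads $(\kappa_1+\kappa_3)\alpha=-\kappa_2(1-\alpha)$. If $\kappa_3=\kappa_1$, then $\kappa_2=-\kappa_1$ and $\alpha=\frac13$. If $\kappa_3=-\kappa_1$, then $\kappa_2=0$. ∎

Let $(M,g)$ be an instanton with $n=4$, with data from Theorem A. If $r\bar r=0$, then $g$ is a Gibbons–Hawking metric with collinear centres by Theorem B, and $\kappa=\pm(2,2,2)$. The number of centres is $\chi(M)=4$. This is case (a) or (b).

Suppose $r,\bar r\ge1$. By Proposition 6 and Lemma 4(d), Lemma 8 applies to $(x_j)$. So $(-1)^r=1$, that is, $r=2$.

If $\gamma=0$, then $E_j/E_0$ is the sequence $(x_j)$ of the data $(\omega,0,3)$. It satisfies (1) with the same $\kappa$. By Lemma 4(d), which does not assume regularity, its interior terms lie in $(-1,1)$ and its last term is $-1$. This contradicts Lemma 8.

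Hence $\gamma>0$ and $r=\bar r=2$. By Theorem B, $g$ is Hermitian for neither orientation. Reversing the orientation of $M$ in the first case of Lemma 8, or that of $\mathfrak t$ in the second, changes the sign of $\epsilon$. We choose orientations, and data for them, with $\epsilon=-1$.

* **$\kappa=(-1,1,-1)$.** Here $v_4=2v_0+3v_1$, so the end is ALF. Since $x_1=-\frac13$, Theorem 2 allows at most one such instanton up to scale.
* **$\kappa=(-1,0,1)$.** Here $v_4=v_0$, so the end is AF. By Lemmas 3(b) and 8, its twist is $\beta=-x_1\in(0,1)$. Theorem 2 allows at most one such instanton up to scale for each $\beta$. Blowing down the two outer spheres of the plumbing splits off $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ and leaves one sphere of self-intersection $0$. So $M\cong X_3$.

## 6. Four fixed points: existence

The metrics (a) and (b) are classical [GH]. By Theorem A(ii), it remains to exhibit regular data for (c) and (d). Take $r=2$. Expanding the $3\times3$ determinant gives
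$$E_j=H_3(\omega_j)-2\gamma\,\Sigma(\omega_j)-\gamma^2H_1(\omega_j),$$
where $\Sigma=h_0h_3-h_1h_2$ in terms of moments, so that
$$\Sigma(\omega)=\sum_{k<l}(w_k+w_l)P_{kl}.$$
In this sum and in (2), passing from $\omega$ to $\omega_j$ multiplies a term by $-1$ for each of its indices that is at most $j$.

### 6.1 The ALF instanton

Take $w$ and $a$ from Theorem 1(c), translated so that $w=\frac12(-s-1,\,1-s,\,s-1,\,s+1)$. We have $s^2=\frac52$ and $A=\frac29(s+1)^2=\frac1{2(s-1)^2}$. Hence
$$P_{12}=P_{34}=A,\qquad P_{13}=P_{24}=\tfrac52A,\qquad P_{14}=\tfrac92A,\qquad P_{23}=\tfrac12A,$$
$$P_{123}=P_{234}=\tfrac54A,\qquad P_{124}=P_{134}.$$
So $(D_j)=4A\,(3,-1,-2,-1,3)$, which satisfies (1) with $\kappa=(-1,1,-1)$.

The measure $\omega_{4-j}$ is minus the reflection of $\omega_j$. So $E_{4-j}=-E_j$, and (1) for $(E_j)$ reduces to $E_0+E_1=0$. Here
$$E_0=\tfrac52A+2P_{124}-(2+2A)\gamma^2,\qquad E_1=-2P_{124}-2A(2s+5)\gamma-2A\gamma^2 .$$
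Since $1/A=7-2\sqrt{10}$, the equation becomes
$$(9-2\sqrt{10})\gamma^2+(5+\sqrt{10})\gamma-\tfrac54=0 .$$
Its discriminant is $80$. Its positive root is $(4\sqrt5-5-\sqrt{10})/(18-4\sqrt{10})$, which is the number in Theorem 1(c). So these data define an instanton. Its end is ALF$^-$, because $H_3(\omega)-\gamma^2H_1(\omega)=E_0=-E_1>0$.

The lattice $\Lambda'=\mathbb Zv_0+\mathbb Zv_4$ has index $3$ in $\Lambda$. The corresponding cover of the end has cross-section $S^3$ and is asymptotic to Taub–NUT. By Lemma 3(b), its circle fibres are generated by $v_4-v_0=v_0+3v_1$. This vector lies in $\Lambda'$ and is primitive in $\Lambda$. So the deck group $\Lambda/\Lambda'\cong\mathbb Z_3$ meets the fibre circle trivially, and it acts effectively on the base $\mathbb R^3$ by rotations. This completes (c).

### 6.2 The AF instantons

For $p,q>0$ and $0<t<1$, take $\gamma=1$ and
$$w=\tfrac12(-1-t,\,-1+t,\,1-t,\,1+t),\qquad a=\frac1t\Bigl(\frac1{p(1+t)},\ \frac1{q(1-t)},\ \frac q{1-t},\ \frac p{1+t}\Bigr).$$
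With $N=pq\,t^2(1-t^2)$, the terms of (2) are
$$N\,(P_{12},P_{13},P_{24},P_{34})=(t^2,\,q^2,\,p^2,\,t^2p^2q^2),\qquad P_{14}=P_{23}=t^{-2},$$
$$(P_{123},P_{124},P_{134},P_{234})=(a_1,a_2,a_3,a_4).$$
Inserting the signs gives $V_4=V_0$, $V_3=-V_1$, and the following values.

| $j$ | $D_j$ | $E_j/2$ |
|---|---|---|
| 0 | $P_{12}+P_{13}+P_{24}+P_{34}+2P_{14}$ | $P_{12}-P_{34}+t(P_{13}-P_{24})$ |
| 1 | $-P_{12}-P_{13}+P_{24}+P_{34}$ | $-P_{12}-P_{34}-t(P_{13}+P_{24})-a_2-a_3$ |
| 2 | $P_{12}-P_{13}-P_{24}+P_{34}-2P_{14}$ | $P_{12}-P_{34}-t(P_{13}-P_{24})+a_1+a_2-a_3-a_4$ |

The data are therefore regular with chain $(-1,0,1)$ exactly when $V_0+V_1+V_2=0$. Summing the two columns, this means
$$q^2-p^2=t^2(1+3p^2q^2)\tag{5}$$
and $\Phi=0$, where
$$\Phi=(1-t)q(1-p^2)+t(1-3p^2q^2)-2(1+t)pq^2-p^2-q^2 .$$
When (5) holds, the first column also gives
$$-x_1=\frac{2t^2(1+p^2q^2)}{(p+q)^2+t^2(1-pq)^2}.\tag{6}$$

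Fix $\beta\in(0,1)$. We solve (5) and $-x_1=\beta$ explicitly, with $m=pq\in(0,1]$ as parameter. Put
$$\sigma=\sqrt{\tfrac2\beta(1+m^2)-(1-m)^2},\qquad\delta=\frac{1+3m^2}{\sigma}.$$
Then $0<\delta<1+m<\sigma$, because $\beta<1$ and $1+3m^2\le(1+m)^2$. So
$$t=2\sqrt{\frac m{\sigma^2-\delta^2}},\qquad p=\frac{t(\sigma-\delta)}2,\qquad q=\frac{t(\sigma+\delta)}2$$
are positive continuous functions of $m$. They satisfy $pq=m$ and (5), and the right side of (6) equals $\beta$. By (5), $p<q$ and $t<q$.

As $m\to0$, the quantity $\sigma^2-\delta^2$ has a positive limit, so $q\to0$. Hence $\Phi=q+t+O(q^2)>0$ for small $m$. At $m=1$ we have $q>1$, since $pq=1$ and $p<q$. Let $m_1$ be the least value of $m$ with $q=1$. There
$$\Phi=-2(1+t)\,p\,(1+p)<0 .$$
So $\Phi$ vanishes at some $m\in(0,m_1)$, where $t<q<1$. This gives regular data with chain $(-1,0,1)$ and $x_1=-\beta$. By Theorem A(ii) and Lemma 3(b), they define an AF instanton with twist $\beta$. This completes (d) and the proof of Theorem 1. ∎

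## 7. A consequence for more fixed points

**Corollary 9.** *An AF instanton with $n\ge3$ fixed points is determined up to scale by its chain and its twist.*

*Proof.* An AF end has $\gamma>0$ and $r\bar r\ne0$. By Lemma 4(d), $|x_1|<1$ and $\kappa_1x_1=1+x_2>0$. So the chain confines $x_1$ to an open interval of length one, and $x_1\equiv-\beta$ determines it. Apply Proposition 7 and Lemma 3(a). ∎

This includes the uniqueness, for each twist, of the toric instantons with Li and Sun's rod vectors on their manifolds $X_m$, $m\ge2$; compare [LS1, Conjecture 8.5]. A proof of that by convexity is announced in [ADN, §7].

## Appendix: stabilisers are connected

Let $\mathbb T$ act effectively and isometrically on a simply connected non-compact 4-manifold $M$. A stabiliser $H$ acts faithfully, preserving orientation, on the normal space of its orbit. This space has dimension $2+\dim H$. If $\dim H=2$, then $H=\mathbb T$. If $\dim H=1$, then $H$ is an abelian subgroup of $SO(3)$ containing a circle, so it is that circle. If $H$ is finite, it is cyclic, of order $k$ say. By the slice theorem, $\mathcal B=M/\mathbb T$ is a surface with boundary, and in the last case the orbit $O$ lies over an interior point $o$.

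Since paths lift and orbits are connected, the maps $\pi_1(M)\to\pi_1(\mathcal B)$ and $\pi_1(M\setminus O)\to\pi_1(\mathcal B\setminus\{o\})$ are onto [Br, II.6.3]. So $\mathcal B$ is simply connected and non-compact. Its interior is therefore a plane, and $H_1(\mathcal B\setminus\{o\})\cong\mathbb Z$ by the winding number about $o$. As $H_1(M)=0$, the group $H_1(M\setminus O)$ is generated by a meridian of $O$. This meridian winds $k$ times about $o$, so surjectivity forces $k=1$.
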